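# Tight Bounds for Private Densest Subgraph using Reconstruction Attacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the error of the densest subgraph problem under edge differential privacy (DP). On graphs with $n$ vertices, the best known algorithms have additive error $O(\log n/\varepsilon)$, while the best known lower bound is $\Omega(\sqrt{\log n/\varepsilon})$. We show that the optimal error under $(\varepsilon,\delta)$-DP is
$$\Theta\Big(\frac1\varepsilon\ln\big(1+\varepsilon\min\{n,1/\delta\}\big)\Big).$$

For $\delta\le 1/n$ we also find the leading constant: the error is $(1\pm o(1))\ln(\varepsilon n)/\varepsilon$. A polynomial-time pure DP algorithm attains this bound with no multiplicative loss. Conversely, there are graphs with density just below this threshold on which a private algorithm recovers only a vanishing fraction of the optimum.

The lower bound adapts the large-domain reconstruction attack of Imola, Pagh and Retschmeier. The same attack gives a tight $\Omega(n\log n/\varepsilon)$ lower bound for private correlation clustering.

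## 1 Introduction

Finding a group of vertices with many internal edges is a basic task in graph mining. Its standard form is the **Densest Subgraph** problem, which asks for the vertex set with the largest ratio of internal edges to vertices. Without privacy constraints, it can be solved exactly with maximum flows [Gol84].

The edges of a graph often record confidential relationships, and publishing a dense group may expose them. A line of work since 2021 has therefore asked how much density a differentially private algorithm must give up [NV21, FHS22, DLR+22, DHL+25, DKLV25]. Two questions have remained open:

1. What is the optimal additive error? The known upper bound is the square of the known lower bound.
2. Can an efficient pure DP algorithm achieve polylogarithmic additive error without also losing a multiplicative factor?

*Examples.* In a payment network, a dense group of accounts can indicate organized fraud. In a contact network, it can indicate where an intervention would be most effective. In both cases we want to name the group without revealing any single payment or contact.

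**Problem Setting.** The input is a simple unweighted graph with $n$ public vertices and a private edge set. An algorithm outputs a nonempty vertex set $S$. Write $\rho(S)$ for its density and $\rho^*$ for the optimal density. The algorithm is a *$(\gamma,\beta)$-approximation* if, on every graph, $\rho(S)\ge\rho^*/\gamma-\beta$ with probability at least $2/3$. Throughout, $\gamma\ge1$, $0<\varepsilon\le1$ and $0\le\delta\le 1$, and we set
$$M:=\min\{n,1/\delta\},\qquad B:=\frac{\ln(1+\varepsilon M)}{\varepsilon}.$$

### 1.1 Our Contributions

We answer both questions. First, the optimal purely additive error is $\Theta(B)$ for all $n,\varepsilon,\delta$ with $M\ge200$. The lower bound holds even if a constant multiplicative loss is allowed. The matching upper bound needs only a noisy value of $\rho^*$ and one minimum cut. For $\delta\ge1/n$, its error does not depend on $n$.

Second, for $\delta\le 1/n$ and $\varepsilon n\to\infty$, the best $\beta$ for any fixed $\gamma$ is
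$$(1\pm o(1))\,\frac{\ln(\varepsilon n)}{\gamma\varepsilon},$$
and a polynomial-time pure DP algorithm attains it. We state our algorithms for $\gamma=1$. Since densities are nonnegative, a $(1,\beta)$-approximation is also a $(\gamma,\beta/\gamma)$-approximation.

As a further application, we show that private correlation clustering requires additive error $\Omega(nB)$ under any multiplicative factor.

| Ratio | Additive error | Reference | Parameters |
|---|---|---|---|
| $2$ | $O(\log n\log(1/\delta)/\varepsilon)$ | [NV21] | $\delta>0$ |
| $1+\eta$ | $O_\eta(\log^4 n/\varepsilon)$ | [DLR+22] | $\delta=0$ |
| $2$ | $O(\log n/\varepsilon)$ | [DHL+25] | $\delta=0$ |
| $1$ | $O(\sqrt{\log n\log(n/\delta)}/\varepsilon)$ | [DKLV25] | $\delta>0$ |
| $1$ | $O(B)$ | **Theorem 5.3** | any $\delta$ |
| $1$ | $(1+\eta)\ln(\varepsilon n)/\varepsilon$ | **Theorem 5.4** | $\delta=0$ |
| $\gamma$ | $\Omega(\sqrt{\log n/\varepsilon}/\gamma)$ | [NV21, FHS22] | small $\delta$ |
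| $\gamma$ | $\Omega(\ln(1+\varepsilon M/\gamma)/(\gamma\varepsilon))$ | **Corollary 3.2** | $M\ge200\gamma$ |
| fixed $\gamma$ | $\ge(1-o(1))\ln(\varepsilon M)/(\gamma\varepsilon)$ | **Corollary 3.3** | $\varepsilon M\to\infty$ |

*Table 1: Upper bounds (first six rows) and lower bounds (last three rows) for private densest subgraph. Here $\eta>0$ is any constant.*

**Techniques.** Our starting point is an idea of Imola, Pagh and Retschmeier [IPR26]. If each record of an encoded dataset comes from a domain of size $N$, then each record can change the graph by about $\ln N/\varepsilon$ and still be hard to reconstruct. They make this change on a single edge weight.

In an unweighted graph, the change must be spread over many edges. Hiding a clique of density $d$ as one record uses $\Theta(d^2)$ edges, which gives only $d\approx\sqrt{\log n/\varepsilon}$. We instead hide one side of an unbalanced biclique and treat each hidden vertex as its own record. A record then uses about $d$ edges, and the density of the output equals the success of a reconstruction attack.

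Our basic algorithm adds noise to vertex prices and solves the resulting cut problem exactly. Its privacy proof follows the noise-shifting arguments for private cuts in [DMN23, CDFZ24]. That proof charges an edge to both endpoints, which loses a factor of two. To remove this factor, we spend almost the whole privacy budget on a vector of *balanced loads*, in which each edge counts once. A constant number of filtering rounds shrinks the set of candidate vertices until the cut step needs very little budget.

### 1.2 Related Work

**Private densest subgraph.** Nguyen and Vullikanti [NV21] and Farhadi, Hajiaghayi and Shi [FHS22] gave private versions of greedy peeling and proved the previous lower bounds. Dhulipala et al. [DLR+22] reduced the ratio to $1+\eta$. The closest earlier work is by Dinitz, Kale, Lattanzi and Vassilvitskii [DKLV25], who removed the multiplicative loss under approximate DP. The algorithm of [DHL+25] also works in the local model. Our lower bound applies to local protocols and shows that its additive term is optimal for constant $\varepsilon$. Continual release is studied in [CHU26].

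**Reconstruction attacks.** These attacks originate with Dinur and Nissim [DN03]. Sealfon [Sea16] applied binary encodings to weighted graph problems. The large-domain encodings of [IPR26] give tight bounds for spanning trees and matchings. That paper also analyzes attacks that choose which part of the data to reconstruct. Our Lemma 2.2 is a variant of its two reconstruction bounds.

**Private correlation clustering.** Bun, Eliáš and Kulkarni [BEK21] proved an $\Omega(n)$ lower bound under pure DP. Cohen-Addad et al. [CFL+22] gave an efficient constant-factor algorithm for complete graphs with additive error $n\operatorname{polylog} n$. Liu and Meng [LM26] proved tight bounds of order $n\log n$ for the more demanding task of releasing all cuts.

## 2 Preliminaries

For a vector $z$ and an index set $S$, write $z(S)=\sum_{v\in S}z_v$. We write $t_+=\max\{t,0\}$, and $\mathrm{Lap}(\sigma)$ has density $e^{-|z|/\sigma}/(2\sigma)$. Running times assume that we can sample and compute with real numbers.

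**Graph Terminology.** For $G=(V,E)$ and $S\subseteq V$, let $m(S)$ be the number of edges inside $S$. For nonempty $S$, let $\rho(S)=m(S)/|S|$. We write $S^*$ for a densest set, so $\rho^*=\rho(S^*)$. Since $m(S)\le|S|^2/2$, we have $|S^*|\ge2\rho^*$. The function $m$ is supermodular:
$$m(S\cup T)+m(S\cap T)\ge m(S)+m(T).$$

**Differential Privacy.** Two graphs on $V$ are *neighbors* if they differ in one edge. The value $\rho^*$ differs by at most $1$ between neighbors.

**Definition 2.1** ([DMNS06, DR14])**.** An algorithm $\mathcal A$ is $(\varepsilon,\delta)$-DP if, for all neighbors $G,G'$ and all output events $\mathcal Y$,
$$\Pr[\mathcal A(G)\in\mathcal Y]\le e^\varepsilon\Pr[\mathcal A(G')\in\mathcal Y]+\delta.$$
The case $\delta=0$ is called pure DP, or $\varepsilon$-DP.

We use three standard facts [DR14].

- Privacy parameters add under adaptive composition, and post-processing preserves them.
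- Adding independent $\mathrm{Lap}(\sigma)$ noise to a vector of $\ell_1$-sensitivity $1$ is $(1/\sigma)$-DP.
- *Group privacy:* for graphs that differ in at most $a$ edges, the inequality above holds with parameters $(a\varepsilon,\,ae^{a\varepsilon}\delta)$.

To choose parameters, we use the implication
$$0\le a\le\frac{\ln(1+\varepsilon y)}{2\varepsilon}\quad\Longrightarrow\quad ae^{a\varepsilon}\le\frac y2. \tag{2.1}$$
It follows from $2te^t\le e^{2t}-1$ for $t\ge0$.

**Reconstruction Attacks.** Our datasets are small subsets of a large domain $\mathcal X$. An attack assigns a confidence $\phi_v\in[0,1]$ to each domain element, subject to a bound on the total confidence. Its success on a dataset $X$ is $\phi(X)$.

**Lemma 2.2.** *Let $|\mathcal X|=N$ and $1\le k\le N$. Let $\mathcal R$ map subsets of $\mathcal X$ to random vectors $\phi\in[0,1]^{\mathcal X}$ with $\phi(\mathcal X)\le\ell$. Suppose that*
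$$\Pr[\mathcal R(Y\cup\{x\})\in\mathcal Y]\le e^{\varepsilon'}\Pr[\mathcal R(Y)\in\mathcal Y]+\delta'$$
*for all events $\mathcal Y$, all sets $Y$ of size $k-1$ and all $x\notin Y$. If $X$ is a uniformly random $k$-subset and $\phi=\mathcal R(X)$, then*
$$\mathbb E[\phi(X)]\le k\Big(\frac{e^{\varepsilon'}\ell}{N-k+1}+\delta'\Big).$$

We prove this in Appendix A.1.

## 3 Private Densest Subgraphs

Section 3.1 gives the attack. Section 3.2 chooses its parameters to obtain the lower bounds in Table 1.

### 3.1 Reconstruction Attack Lower Bound

**Theorem 3.1.** *Let $a,k\ge1$ be integers with $a+k\le n/2$. For every $(\varepsilon,\delta)$-DP algorithm $\mathcal A$, there is an $n$-vertex graph with $\rho^*=ak/(a+k)$ on which the output $S$ satisfies*
$$\mathbb E[\rho(S)]\le\frac{3(a+k)e^{a\varepsilon}}{M}\,\rho^*.$$

**Encoding.** Fix a set $H$ of $a$ *hub* vertices. The data domain is $\mathcal X=V\setminus H$. For $X\subseteq\mathcal X$, the graph $\mathrm{Enc}(X)$ contains all edges between $H$ and $X$, and no others.

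**Decoding.** For a nonempty set $S\subseteq V$, define $\phi=\mathrm{Dec}(S)$ by
$$\phi_v=\mathbb 1[v\in S]\cdot\frac{|S\cap H|}{|S|}\qquad(v\in\mathcal X).$$

**Observation 1.** *We have $\phi\in[0,1]^{\mathcal X}$ and $\phi(\mathcal X)\le a$. In the graph $\mathrm{Enc}(X)$,*
$$\phi(X)=\frac{|S\cap X|\cdot|S\cap H|}{|S|}=\rho(S).$$

**Observation 2.** *Adding one element to $X$ adds exactly $a$ edges to $\mathrm{Enc}(X)$. If $|X|=k$, then $\rho^*=ak/(a+k)$.*

For the last claim, a set with $i$ hubs and $j$ elements of $X$ has density at most $ij/(i+j)$. This expression is nondecreasing in both variables, so $H\cup X$ is optimal.

*Proof of Theorem 3.1.* Let $\mathcal R=\mathrm{Dec}\circ\mathcal A\circ\mathrm{Enc}$. By the observations and group privacy, Lemma 2.2 applies with
$$N=n-a,\qquad \ell=a,\qquad \varepsilon'=a\varepsilon,\qquad \delta'=ae^{a\varepsilon}\delta.$$
Since $N-k+1\ge n/2$, a uniformly random $k$-subset $X$ gives
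$$\mathbb E[\rho(S)]=\mathbb E[\phi(X)]\le ak\,e^{a\varepsilon}\Big(\frac2n+\delta\Big)\le\frac{3ak\,e^{a\varepsilon}}M.$$
Some fixed $X$ therefore satisfies the same bound. Substituting $ak=(a+k)\rho^*$ finishes the proof. ∎

### 3.2 Tight Lower Bounds

A balanced biclique gives the right order of magnitude for all parameters.

**Corollary 3.2.** *If $M\ge200\gamma$, then every $(\varepsilon,\delta)$-DP $(\gamma,\beta)$-approximation has*
$$\beta\ge\frac1{16\gamma\varepsilon}\ln\Big(1+\frac{\varepsilon M}{24\gamma}\Big).$$
*In particular, $\beta=\Omega(B)$ for constant $\gamma$.*

*Proof.* Put $y=M/(24\gamma)\ge7$ and $t=\ln(1+\varepsilon y)/(2\varepsilon)$. Concavity gives $\ln(1+7\varepsilon)\ge\varepsilon\ln8$, so $t\ge1$. Take $a=k=\lfloor t\rfloor\ge t/2$.

By (2.1), $(a+k)e^{a\varepsilon}\le y\le n/2$. Theorem 3.1 gives a graph with $\rho^*=a/2$ and $\mathbb E[\rho(S)]\le\rho^*/(8\gamma)$. By Markov's inequality, $\rho(S)\ge\rho^*/(2\gamma)$ holds with probability at most $1/4$. Hence $\beta>\rho^*/(2\gamma)\ge t/(8\gamma)$. ∎

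An unbalanced biclique gives the right constant.

**Corollary 3.3.** *Fix $\eta\in(0,1)$ and let $L=\ln(\varepsilon M)$ be sufficiently large in terms of $\eta$. For every $(\varepsilon,\delta)$-DP algorithm, there is an $n$-vertex graph with*
$$\rho^*\ge(1-\eta)\frac L\varepsilon\qquad\text{and}\qquad\mathbb E[\rho(S)]\le\frac{18L}{\eta}\,e^{-\eta L/2}\,\rho^*.$$

*Proof.* Take $a=\lfloor(1-\eta/2)L/\varepsilon\rfloor$ and $k=\lceil4/\eta\rceil a$. For large $L$ we have $a\ge(1-3\eta/4)L/\varepsilon$. Hence $\rho^*\ge(1-\eta/4)a\ge(1-\eta)L/\varepsilon$.

Also $a+k\le6L/(\eta\varepsilon)$. This is at most $n/2$ for large $L$, because $n\ge e^L/\varepsilon$. Now apply Theorem 3.1 with $M=e^L/\varepsilon$. ∎

As $L\to\infty$, the output has density $o(\rho^*)$ with probability $1-o(1)$. Since $\eta$ is arbitrary, $\gamma\beta\ge(1-o(1))L/\varepsilon$ for every fixed $\gamma$.

## 4 Correlation Clustering

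In correlation clustering, the edges of $G$ mark similar pairs, and all other pairs are dissimilar. A partition of $V$ pays one *disagreement* for each edge between clusters and for each non-edge inside a cluster. We run the attack at many vertices of the same graph.

**Theorem 4.1.** *Let $M\ge1100$. For every $(\varepsilon,\delta)$-DP clustering algorithm, there is an $n$-vertex graph of optimal cost $0$ on which the algorithm pays $\Omega(nB)$ with probability at least $3/4$.*

*Proof.* Let $a=\lfloor\ln(1+\varepsilon M/20)/(2\varepsilon)\rfloor$ and $k=a-1$. By concavity, $a\ge2$ and $k=\Omega(B)$. By (2.1), $ae^{a\varepsilon}\le M/40$.

Take $q=\lfloor n/(2a)\rfloor$ disjoint cliques of size $a$, add isolated vertices to reach $n$, and label the vertices uniformly at random. The optimal cost is $0$, and $n/4\le qa\le n/2$.

Fix a vertex $u$ of a clique. Condition on its label and on the labels in all other cliques. The remaining members of its clique form a uniformly random $k$-subset $X_u$ of the $N$ unused labels, where $N-k+1\ge n/2$. Encode a set $Y$ of unused labels by making $Y\cup\{u\}$ a clique. Passing from size $k-1$ to size $k$ adds at most $a$ edges.

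Let $C_u$ be the output cluster containing $u$. If $|C_u|\le2a$, let $\phi^u$ be its indicator vector on the unused labels. Otherwise let $\phi^u=0$. Group privacy and Lemma 2.2 with $\ell=2a$ give
$$\mathbb E[\phi^u(X_u)]\le k\,ae^{a\varepsilon}(4/n+\delta)\le k/8.$$

At least $k-\phi^u(X_u)$ disagreements involve $u$. If $|C_u|\le 2a$, this is the number of neighbors of $u$ outside $C_u$. Otherwise, $C_u$ contains more than $a$ non-neighbors of $u$.

By Markov's inequality, $\sum_u\phi^u(X_u)\le qak/2$ with probability at least $3/4$. Each disagreement involves two vertices, so the cost is then at least $qak/4\ge nk/16$. By averaging, some fixed labeling achieves this probability. ∎

The cost has sensitivity $1$, and there are at most $n^n$ partitions. The exponential mechanism [MT07] therefore has additive error $O(n\log n/\varepsilon)$. Theorem 4.1 matches this whenever $\delta\le n^{-\Omega(1)}$ and $\varepsilon\ge n^{-o(1)}$.

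## 5 Private Algorithms with Tight Error

We return to densest subgraph. Section 5.1 matches Corollary 3.2 up to a constant factor. Section 5.2 matches the constant in Corollary 3.3 when $\delta\le1/n$.

### 5.1 Rounding with One Minimum Cut

Both algorithms end with the following procedure. Its vertex penalties $\pi$ are needed only in Section 5.2.

> **Algorithm 1:** $\mathrm{Round}(G,\lambda,\pi,\nu)$
>
> **Public parameters:** a price $\lambda\in\mathbb R$, penalties $\pi\in\mathbb R_{\ge0}^V$, and a noise distribution $\nu$ with a density.
> 1. Draw $Z_v\sim\nu$ independently for each $v\in V$.
> 2. Find $S\subseteq V$ maximizing $f(S)=m(S)-\pi(S)-\lambda|S|+Z(S)$.
> 3. Return $S$ if it is nonempty, and $V$ otherwise.

The maximizer is unique almost surely. Let $\partial S$ be the set of edges leaving $S$. Since $2m(S)=\sum_{v\in S}\deg(v)-|\partial S|$, Step 2 is a minimum $s$–$t$ cut computation [Gol84].

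Call $\nu$ *$(\varepsilon_0,\delta_0)$-smooth* if $\nu(A)\le e^{\varepsilon_0}\nu(A+c)+\delta_0$ for all measurable $A$ and all $|c|\le1$. The distribution $\mathrm{Lap}(\sigma)$ is $(1/\sigma,0)$-smooth.

**Lemma 5.1.** *If $\nu$ is $(\varepsilon_0,\delta_0)$-smooth, then Algorithm 1 is $(2\varepsilon_0,(1+e^{\varepsilon_0})\delta_0)$-DP.*

*Proof.* It suffices to consider the set found in Step 2. Let $G'=G+uv$. Let $R(S)$ and $R'(S)$ be the sets of noise vectors for which $S$ is the unique maximizer on $G$ and on $G'$, respectively. The new edge adds $\chi(T)=\mathbb 1[u,v\in T]$ to the objective value of each set $T$.

If $S$ uniquely maximizes one function and also maximizes a second, then it uniquely maximizes their sum. We apply this fact in three cases, writing $\mathbf 1_u$ for a unit vector.

- If $u,v\in S$, then $S$ maximizes both $\chi(T)$ and $\mathbb 1[u\in T]+\mathbb 1[v\in T]-\chi(T)$. Hence $R(S)\subseteq R'(S)$ and $R'(S)+\mathbf 1_u+\mathbf 1_v\subseteq R(S)$.
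- If $u\notin S$, then $S$ maximizes both $-\chi(T)$ and $\chi(T)-\mathbb 1[u\in T]$. Hence $R'(S)\subseteq R(S)$ and $R(S)-\mathbf 1_u\subseteq R'(S)$.
- If $u\in S$ and $v\notin S$, the second case applies with $v$ in place of $u$.

Conditioning on the other coordinates shows that, for every vertex $w$ and measurable $A\subseteq\mathbb R^V$,
$$\Pr[Z\in A]\le e^{\varepsilon_0}\Pr[Z\in A\pm\mathbf 1_w]+\delta_0.$$
Split a family $\mathcal Y$ of outputs into the three cases. The shift is the same within each case, so we can apply this inequality to the union of the corresponding regions. Summing over the cases gives
$$\Pr\nolimits_G[\mathcal Y]\le e^{\varepsilon_0}\Pr\nolimits_{G'}[\mathcal Y]+2\delta_0,\qquad \Pr\nolimits_{G'}[\mathcal Y]\le e^{2\varepsilon_0}\Pr\nolimits_G[\mathcal Y]+(1+e^{\varepsilon_0})\delta_0.\qquad∎$$

With noise $\mathrm{Lap}(\sigma)$, the error depends on the *effective number of vertices*
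$$W(\pi)=\sum_{v\in V}e^{-\pi_v/\sigma},$$
measured relative to the size of a good solution.

**Lemma 5.2.** *Let $\nu=\mathrm{Lap}(\sigma)$, $\zeta\in(0,1)$ and $g\ge4\sigma\ln(2/\zeta)$. Suppose that a nonempty set $U$ and a number $\tau\ge0$ satisfy*
$$m(U)-\pi(U)\ge(\lambda+g)|U|\qquad\text{and}\qquad\tau\ge\sigma\ln\frac{W(\pi)}{\zeta|U|}.$$
*Then Algorithm 1 returns a set of density greater than $\lambda-\tau$ with probability at least $1-2\zeta$.*

We prove this in Appendix A.2.

**Theorem 5.3.** *There are polynomial-time algorithms with the following guarantees.*

*(a) For $\zeta\in(0,1/3)$, an $\varepsilon$-DP algorithm that, with probability at least $1-3\zeta$, has additive error at most*
$$\frac3\varepsilon\Big(\ln\frac n{\zeta|S^*|}+12\ln\frac2\zeta\Big).$$

*(b) For $\delta>0$, an $(\varepsilon,\delta)$-DP algorithm that almost surely has additive error at most $12\ln(1+\varepsilon/\delta)/\varepsilon$.*

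*Consequently, an $(\varepsilon,\delta)$-DP $(1,O(B))$-approximation exists for all $n,\varepsilon,\delta$.*

*Proof.* Both algorithms draw $Z_0\sim\nu$, set $\hat\rho=\rho^*+Z_0$, and call Algorithm 1 with $\pi=0$.

(a) Take $\sigma=3/\varepsilon$, $\nu=\mathrm{Lap}(\sigma)$, $g=4\sigma\ln(2/\zeta)$ and $\lambda=\hat\rho-2g$. Lemma 5.1 and composition give $\varepsilon$-DP. With probability at least $1-\zeta$ we have $|Z_0|\le g$, so $\rho^*-3g\le\lambda\le\rho^*-g$. Apply Lemma 5.2 with $U=S^*$ and $W(0)=n$.

(b) Put $\varepsilon_0=\varepsilon/3$ and $\delta_0=\delta/4$. Let $\nu$ be the truncated Laplace distribution [GDGK20], with density proportional to $e^{-\varepsilon_0|z|}$ on $(-r,r)$, where
$$r=\frac1{\varepsilon_0}\ln\Big(1+\frac{e^{\varepsilon_0}-1}{2\delta_0}\Big)\le\frac3\varepsilon\ln\Big(1+\frac\varepsilon\delta\Big).$$
Here $r\ge1$, and each outermost unit interval has mass $\delta_0$. Thus $\nu$ is $(\varepsilon_0,\delta_0)$-smooth. The total privacy parameters are $3\varepsilon_0=\varepsilon$ and $(2+e^{\varepsilon_0})\delta_0\le\delta$.

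Take $\lambda=\hat\rho-2r\in(\rho^*-3r,\rho^*-r)$. Then $f(S^*)>0$, so the maximizer $S$ is nonempty and has $f(S)>0$. It follows that $\rho(S)>\lambda-r>\rho^*-4r$.

For the final claim, use (b) if $\delta\ge1/n$. Otherwise use (a) with $\zeta=1/9$. If $\rho^*\le1/\varepsilon$, every output has error at most $\min\{n,1/\varepsilon\}=O(B)$. If $\rho^*>1/\varepsilon$, then $n\ge|S^*|\ge2/\varepsilon$, and the bound in (a) is $O(B)$. ∎

### 5.2 The Optimal Leading Constant

**Theorem 5.4.** *For every $\eta>0$ there are constants $C,c>0$ and a polynomial-time $\varepsilon$-DP algorithm whose output satisfies*
$$\rho(S)\ge\rho^*-(1+\eta)\frac{\ln(\varepsilon n)}\varepsilon$$
*with probability at least $1-C(\varepsilon n)^{-c}$.*

The plan is to find penalties for which the ratio $W(\pi)/|U|$ in Lemma 5.2 is small.

Split each edge fractionally between its two endpoints. The *load* of $v$ is the total share it receives, minus $\pi_v$. The possible load vectors form a compact convex set. Let $b(G,\pi)$ be its unique point of minimum Euclidean norm. It solves a convex quadratic program and is computable in polynomial time. This vector and its monotonicity are classical [Fuj80, Haj90]. Appendix A.3 proves the properties we need.

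**Lemma 5.5.** *For $\pi\ge0$, the vector $b=b(G,\pi)$ has the following properties.*

1. *For every $S$, $b(S)\ge m(S)-\pi(S)$. Equality holds for every level set $S=\{v:b_v\ge t\}$.*
2. *For every $v$, $b_v\le\rho^*$.*
3. *For neighbors $G,G'$, $\|b(G,\pi)-b(G',\pi)\|_1=1$.*

The algorithm repeatedly penalizes vertices whose noisy load is low. It keeps them in the graph, because deleting even a small fraction of $S^*$ could cost that fraction of $\rho^*$.

> **Algorithm 2:** Filtering and rounding
>
> **Parameters:** $L=\ln(\varepsilon n)$, $K=\lceil\eta^{-2}\rceil$, $\sigma=1/(\eta\varepsilon)$, $g=\eta L/\varepsilon$.
> 1. Set $\hat\rho=\rho^*+\mathrm{Lap}(\sigma)$, $\theta=\hat\rho-3g$ and $T_0=V$.
> 2. For $i=0,\dots,K-1$:
>    - Set $\pi^i_v=0$ for $v\in T_i$, and $\pi^i_v=\sigma L$ otherwise.
>    - Compute $b^i=b(G,\pi^i)$ and draw independent $Y^i_v\sim\mathrm{Lap}(K/\varepsilon)$.
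>    - Set $T_{i+1}=\{v\in T_i:b^i_v+Y^i_v\ge\theta\}$.
> 3. Let $j$ be the first index with $|T_{j+1}|\ge e^{-L/K}|T_j|$, or $0$ if there is none.
> 4. Set $\lambda=\theta-2g-L/\varepsilon$ and return $\mathrm{Round}(G,\lambda,\pi^j,\mathrm{Lap}(\sigma))$.

*Proof of Theorem 5.4.* Assume that $\eta\le1/10$ and $L\ge5/\eta^2$, and put $\zeta=e^{-\eta L/K}$. We show that Algorithm 2 is $(1+3\eta)\varepsilon$-DP and has error at most $(1+8\eta)L/\varepsilon$, except with probability $O_\eta(\zeta)$.

The theorem then follows by running the algorithm with $\eta'=\min\{\eta,1\}/20$ and $\varepsilon'=\varepsilon/(1+3\eta')$. If the assumption on $L$ fails, we return $V$, and a sufficiently large $C$ makes the guarantee vacuous.

*Privacy.* Step 1 is $\eta\varepsilon$-DP. Each $\pi^i$ is determined by earlier outputs, so each round of Step 2 is $(\varepsilon/K)$-DP by Lemma 5.5(3). Step 3 is post-processing. Step 4 is $2\eta\varepsilon$-DP by Lemma 5.1.

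For accuracy we may assume $\rho^*\ge1/\varepsilon$, since otherwise every output is good enough. Then $|S^*|\ge2/\varepsilon$. Except with probability $e^{-\eta^2L}\le\zeta$, we have $|\hat\rho-\rho^*|\le g$. Fix such a value of $\hat\rho$, so that
$$\rho^*-4g\le\theta\le\rho^*-2g.$$

*Most of $S^*$ survives.* Let $r_i=|S^*\setminus T_i|$. By Lemma 5.5(1),
$$\sum_{v\in S^*}(\rho^*-b^i_v)\le\pi^i(S^*)=\sigma L\,r_i.$$
Every term is nonnegative by Lemma 5.5(2). Hence at most $\sigma Lr_i/g\le Kr_i$ vertices of $S^*$ have load below $\rho^*-g$.

Every other vertex of $S^*$ has load at least $\theta+g$. It is removed in round $i$ with probability at most $e^{-\varepsilon g/K}=\zeta$. Therefore
$$\mathbb E[r_{i+1}]\le(K+1)\,\mathbb E[r_i]+\zeta|S^*|.$$
Since $r_0=0$, we get $\mathbb E[r_K]\le(K+1)^K\zeta|S^*|$. By Markov's inequality, except with probability $2(K+1)^K\zeta$,
$$|T_K|\ge|S^*|/2\ge1/\varepsilon=e^{-L}|T_0|. \tag{5.1}$$

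*Vertices of low load rarely survive.* Let $U_i=\{v\in V:b^i_v\ge\lambda+g\}$. A vertex outside $U_i$ survives round $i$ only if $Y^i_v>g+L/\varepsilon$. This has probability at most $\zeta e^{-L/K}$. Apply Markov's inequality conditionally on $T_i$, and take a union bound over the rounds. Except with probability $2K\zeta$,
$$|T_{i+1}\setminus U_i|\le\tfrac12e^{-L/K}|T_i|\qquad\text{for all }i<K. \tag{5.2}$$

*Rounding succeeds.* Assume (5.1) and (5.2). By (5.1), some round shrinks the set by a factor of at most $e^{L/K}$, so Step 3 finds an index $j$. For this index, (5.2) gives
$$|U_j|\ge\tfrac12e^{-L/K}|T_j|>0.$$
Since $|T_j|\ge|T_K|\ge1/\varepsilon$, we also have
$$W(\pi^j)\le|T_j|+ne^{-L}=|T_j|+1/\varepsilon\le2|T_j|.$$
Thus $W(\pi^j)/|U_j|\le4e^{L/K}$. The set $U_j$ is a level set of $b^j$, so Lemma 5.5(1) gives
$$m(U_j)-\pi^j(U_j)=b^j(U_j)\ge(\lambda+g)|U_j|.$$

It remains to check the numerical conditions of Lemma 5.2. Using $g/\sigma=\eta^2L\ge5$ and $1/K\le\eta^2$,
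$$4\ln(2/\zeta)\le4\ln2+0.4\,\eta^2L\le g/\sigma,\qquad \ln(4e^{L/K}/\zeta)\le\ln4+1.1\,\eta^2L\le2g/\sigma.$$
The noise in Step 4 is independent of $U_j$, $\pi^j$ and $\lambda$, so the lemma applies with $U=U_j$ and $\tau=2g$. Except with probability $2\zeta$,
$$\rho(S)>\lambda-2g\ge\rho^*-8g-L/\varepsilon=\rho^*-(1+8\eta)L/\varepsilon.$$
The total failure probability is at most $\big(3+2K+2(K+1)^K\big)(\varepsilon n)^{-\eta/K}$. ∎

## 6 Conclusion and Future Work

A large-domain reconstruction attack gives the optimal error of private densest subgraph. The bound is tight up to a constant factor for all $\varepsilon\le1$ once $\min\{n,1/\delta\}$ exceeds an absolute constant. For $\delta\le1/n$, it is tight up to a factor $1+o(1)$ as $\varepsilon n\to\infty$. Polynomial-time algorithms attain both bounds.

We have not determined the leading constant when $\delta$ is much larger than $1/n$. Our algorithms also rely on a trusted curator, and we do not know whether a pure local protocol can achieve purely additive error $O(\log n/\varepsilon)$. For correlation clustering, we leave open whether $O(nB)$ is achievable for large $\delta$.

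## A Omitted Proofs

### A.1 Proof of Lemma 2.2

Draw a uniformly random $(k-1)$-subset $Y$, and then a uniformly random $x\notin Y$. The set $X=Y\cup\{x\}$ is a uniformly random $k$-subset. Given $X$, the element $x$ is uniform in $X$. Hence
$$\mathbb E[\phi(X)]=k\,\mathbb E[\mathcal R(Y\cup\{x\})_x].$$

For fixed $Y$ and $x$, apply the hypothesis to the events $\{\phi_x>t\}$ and integrate over $t\in[0,1]$. Averaging over $Y$ and $x$ gives
$$\mathbb E[\mathcal R(Y\cup\{x\})_x]\le e^{\varepsilon'}\,\mathbb E[\mathcal R(Y)_x]+\delta'.$$
Given $Y$ and $\mathcal R(Y)$, the element $x$ is uniform on $N-k+1$ values, whose confidences sum to at most $\ell$. Therefore $\mathbb E[\mathcal R(Y)_x]\le\ell/(N-k+1)$. ∎

### A.2 Proof of Lemma 5.2

We have $\mathbb E[e^{-Z_v/(2\sigma)}]=4/3$. By independence and Markov's inequality,
$$\Pr\big[Z(U)\le-g|U|/2\big]\le\Big(\tfrac43e^{-g/(4\sigma)}\Big)^{|U|}\le\zeta.$$
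Outside this event, the maximizer $S$ satisfies $f(S)\ge f(U)\ge g|U|/2$.

Let $Q=\sum_{v\in V}(Z_v-\pi_v-\tau)_+$. For $t\ge0$ we have $\mathbb E[(Z_v-t)_+]=\frac\sigma2e^{-t/\sigma}$, so
$$\mathbb E[Q]=\frac\sigma2e^{-\tau/\sigma}W(\pi)\le\frac{\sigma\zeta|U|}2.$$
Since $g\ge\sigma$, we get $\Pr[Q\ge g|U|/2]\le\zeta$. Outside both events,
$$m(S)-(\lambda-\tau)|S|=f(S)-\sum_{v\in S}(Z_v-\pi_v-\tau)\ge\frac{g|U|}2-Q>0.$$
Thus $S$ is nonempty and $\rho(S)>\lambda-\tau$. ∎

### A.3 Proof of Lemma 5.5

Write $F(S)=m(S)-\pi(S)$, and fix a splitting of the edges that attains $b$.

(1) Each edge inside $S$ is assigned entirely to $S$, so $b(S)\ge F(S)$. If $uv$ is an edge with $b_v>b_u$, then $v$ receives none of it. Otherwise, moving a small share to $u$ would reduce the norm. A level set therefore receives no share of the edges leaving it, which gives equality.

(2) Let $U$ be the set of vertices of maximum load. By (1), $|U|\max_vb_v=F(U)\le m(U)\le\rho^*|U|$.

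(3) Let $G'$ be $G$ with one added edge, and define $b'$ and $F'$ accordingly. Fix $t$, and let $U=\{v:b_v\ge t\}$ and $U'=\{v:b'_v\ge t\}$. Then
$$\begin{aligned}
b'(U\setminus U')&\ge F'(U\cup U')-F'(U')&&\text{by (1) for }G'\\
&\ge F(U\cup U')-F(U')&&\text{since }F'-F\text{ is monotone}\\
&\ge F(U)-F(U\cap U')&&\text{by supermodularity}\\
&\ge b(U\setminus U')&&\text{by (1) for }G.
\end{aligned}$$
Every $v\in U\setminus U'$ has $b'_v<t\le b_v$, so $U\setminus U'$ must be empty. As $t$ was arbitrary, $b'\ge b$ coordinatewise. Hence $\|b'-b\|_1=b'(V)-b(V)=1$. ∎
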